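\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bZ}{\overline{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{obs}[equation]{Remark}

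\title[Goncharov's regulator and projective simplices]{On Goncharov's
simplicial regulator and cycles on projective simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goncharov's simplicial currents do not vanish at infinity, so they do
not define a morphism on Bloch's complex. We prove that they
nevertheless compute Beilinson's regulator, for every smooth
quasi-projective complex variety, when they are applied to cycles on
projective simplices. For this we determine the integral homology of
the complex of such cycles, which is
$\bigoplus_{j\ge0}CH^{p-2j}(X,n-2j)$. We deduce the exact relation
between Goncharov's higher arithmetic Chow groups and those of Burgos
and Feliu, with no properness hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth variety over an arithmetic field, and write
$\Delta^m=\P^m\setminus H_m$, where $H_m$ is the hyperplane
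$z_0+\dots+z_m=0$. For $X$ projective, Goncharov \cite{Go} attached to
each cycle $Z$ of Bloch's simplicial complex a current $\mP_s(Z)$ on
$X$, built from the functions $z_i/z_0$. He used it to propose a
definition of higher arithmetic Chow groups, and he posed the problem
of comparing $\mP_s$ with Beilinson's regulator.

A second definition, for quasi-projective $X$, is due to Burgos and
Feliu \cite{BF}. Burgos, Feliu and Takeda \cite{BFT} proved, for
projective $X$, that the cubical analogue of $\mP_s$ induces
Beilinson's regulator and yields the groups of \cite{BF}. They then
transferred both statements to $\mP_s$ by means of Levine's double
complex of cubes and simplices.

The transfer requires $\mP_s$ to be a chain morphism, and it was
pointed out in \cite{KLL} that it is not. The currents do not vanish
on $H_m$, so the boundary components at infinity, which Bloch's
complex discards, contribute to the differential (see Remark
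\ref{example}). The cubical results of \cite{BFT} are not affected. In
\cite{KLL} and \cite{DHL} simplicial regulators are obtained from
other currents, which do vanish on $H_m$. As far as we know, the
problem has remained open for Goncharov's own currents.

Here we keep the currents and change the cycles. Let $\bZ^p_s(X,*)$ be
the complex of codimension $p$ cycles on $X\times\P^*$ that meet the
coordinate faces properly. For every equidimensional quasi-projective
scheme $X$ over an infinite field, we prove that
\begin{displaymath}
H_n(\bZ^p_s(X,*))\cong\bigoplus_{j\ge0}CH^{p-2j}(X,n-2j)
\end{displaymath}
with integral coefficients, and that restriction to $X\times\Delta^*$
is the projection onto $CH^p(X,n)$ (Theorem \ref{homology}). For every
smooth quasi-projective complex variety, Goncharov's formula is a
chain morphism on $\bZ^p_s(X,*)$. It induces Beilinson's regulator on
the summand $j=0$ and zero on the others (Theorem \ref{main}). Hence
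every class of $CH^p(X,n)$ has a representative in Bloch's complex on
which the unmodified formula of \cite{Go} gives its regulator. The
resulting higher arithmetic Chow groups satisfy
\begin{displaymath}
\widehat{CH}{}^p_G(X,n)\cong\widehat{CH}{}^p_{BF}(X,n)\oplus
\bigoplus_{j\ge1}CH^{p-2j}(X,n-2j)
\end{displaymath}
for all arithmetic varieties over a field, proper or not. The extra
summands disappear after a canonical localization of the complex,
which inverts no prime number (Theorem \ref{arith}).

The main difficulty is that $\P^{\cdot}$ has no codegeneracies and no
prism decomposition, and that the closure of a cycle of Bloch's
complex need not meet the faces properly. We construct homotopies by
viewing $\P^m$ as a symmetric power of $\P^1$, and then prove a
localization theorem. The idea of proving localization by blowing up
faces is Bloch's \cite{Bl2}. His affine charts are not available here,
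and we use the power maps of toric varieties in their place.

The shape of the answer was suggested by Suslin's computation
\cite{Su}, which gives $K^M_p(k)\oplus K^M_{p-2}(k)\oplus\cdots$ for
linear cycles when $X=\Spec k$ and $n=p$. Cubical Abel-Jacobi maps for
open varieties are constructed in \cite{KL} and \cite{We}. For the
arithmetic groups we need a comparison with \cite{BF} at the level of
complexes, and we obtain it by extending the morphism $\psi$ of
\cite{BFT} to open varieties. The use of a double complex in sections
6 and 7 also follows \cite{Le} and \cite{BFT}.

Sections 1 to 3 fix the notation, collect the results that we quote
and introduce the cycle complexes. The algebraic part occupies
sections 4 to 6, which treat moving lemmas, localization and the
homology of $\bZ^p_s(X,*)$. Regulators are compared in section 7, and
arithmetic Chow groups in section 8.

\section{Notation}

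\subsection{Schemes and complexes}
Throughout, $k$ is an infinite field, schemes are quasi-projective
over $k$, and $\dim\emptyset=-\infty$. The support of a cycle $Z$ is
$|Z|$. We put $\square=\P^1\setminus\{1\}$, with faces $0$ and
$\infty$. For $X$ equidimensional, $Z^p_s(X,*)$ is Bloch's simplicial
complex, with differential $\partial$, and $Z^p_c(X,*)_0$ is the
normalized cubical complex, with differential $\delta$. The cycles on
$X\times\square^n\times\Delta^m$ that meet all faces properly,
normalized in the cubical direction, form a double complex. Its simple
complex, with differential $\delta+(-1)^n\partial$, is
$Z^p_{cs}(X,*)_0$. By \cite[Theorem 4.7]{Le}, the inclusions
\begin{equation}\label{levine}
Z^p_s(X,*)\longrightarrow Z^p_{cs}(X,*)_0\longleftarrow Z^p_c(X,*)_0
\end{equation}
are quasi-isomorphisms. We use them to identify the three homology
groups with $CH^p(X,n)$.

\subsection{Power maps}
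For $N\ge1$, the $N$-th power map of a split torus extends to a finite
endomorphism $[N]$ of each of its toric varieties. Let $\Lambda$ be
the ring of the multiplicative monoid $\{[N]\}_{N\ge1}$, and let
$\Sigma\subset\Lambda$ be the multiplicative set of elements
$\sum c_N[N]$ with $\sum c_N=1$. A $\Lambda$-module $M$ is
\emph{negligible} if $\Sigma^{-1}M=0$. A morphism of complexes of
$\Lambda$-modules is a \emph{$\Sigma$-equivalence} if it becomes a
quasi-isomorphism after inverting $\Sigma$. If every $[N]$ acts on $M$
as the identity, then $\Sigma^{-1}M=M$.

\begin{lemma}\label{weights}
Let $x$ be an element of a $\Lambda$-module and let $j\ge1$. If
$[N]x=N^jx$ for all $N$, then $x$ is killed by an element of $\Sigma$.
\end{lemma}
\begin{proof}
A prime $\ell$ does not divide $\ell^j-1$, so we can write
$1=\sum c_N(N^j-1)$. Take $[1]-\sum c_N([N]-[1])$.
\end{proof}

\section{Deligne-Beilinson cohomology}

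In this section $X$ is a smooth equidimensional complex variety. Signs
and twists are those of \cite[\S5]{BKK} and \cite{BFT}, and $\tau$ is
the canonical truncation at degree $2p$.

\subsection{Forms and currents}\label{currents}
Let $\mD^*_{\log}(X,p)$ be the Deligne complex of forms with
logarithmic singularities along infinity, defined as a limit over
compactifications \cite{Bu2}. Fix a smooth projective compactification
$\overline X$ whose boundary $B$ has simple normal crossings. A smooth
form on $\overline X$ is \emph{null} if its pull-back to each
component of $B$ is zero. Let $\mD^*_D(X,p)$ be the Deligne complex of
currents on $\overline X$ modulo those that vanish on null forms.
Integration gives a quasi-isomorphism \cite[\S5.5]{BKK}
\begin{equation}\label{fujiki}
[\,\cdot\,]:\mD^*_{\log}(X,p)\longrightarrow\mD^*_D(X,p),
\end{equation}
and both sides compute $H^*_{\mD}(X,\R(p))$.

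For $r<2p$, an element $x\in\mD^r(\cdot,p)$ is a form of degree $r-1$.
The differential $d_{\mD}$ has order one, except on
$\mD^{2p-1}(\cdot,p)$, where it is $-2\partial\bar\partial$. For
$y\in\mD^s(\cdot,q)$ with $s<2q$, the product is
$x\bullet y=(-1)^r r_p(x)\wedge y+x\wedge r_q(y)$ if $r<2p$, and
$x\bullet y=x\wedge y$ if $r=2p$. Here $r_p(x)$ is a linear
combination of the components of $dx$ of type $(a,b)$ with
$\max(a,b)\ge p$.

\subsection{The forms $T_m$}\label{forms}
Put $T_0=1$ and, for non-zero rational functions $f_1,\dots,f_m$,
\begin{displaymath}
T_m(f_1,\dots,f_m)=\frac1{2\,m!}\sum_{i=1}^m\sum_{\sigma\in\mathfrak S_m}
(-1)^{i+|\sigma|}\log|f_{\sigma(1)}|^2
\bigwedge_{a=2}^{i}\frac{df_{\sigma(a)}}{f_{\sigma(a)}}\wedge
\bigwedge_{a=i+1}^{m}\frac{d\bar f_{\sigma(a)}}{\bar f_{\sigma(a)}}.
\end{displaymath}
This is Goncharov's form \cite[\S5.2]{BFT}. It lies in
$\mD^m(\cdot,m)$ and is additive in $f_1\wedge\dots\wedge f_m$. Both
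$T_m$ and $dT_m$ are linear combinations of \emph{monomials}, by which
we mean products containing, for each $i$, exactly one of the factors
$\log|f_i|$, $df_i/f_i$, $d\bar f_i/\bar f_i$. On a smooth projective
variety on which the divisors of the $f_i$ lie in a simple normal
crossing divisor, $T_m$ is integrable and
\begin{equation}\label{residue}
d_{\mD}[T_m(f_1\wedge\dots\wedge f_m)]
=-\sum_E(i_E)_*[T_{m-1}(\Res_E(f_1\wedge\dots\wedge f_m))]
\end{equation}
(\cite[Proposition 2.8]{Go}, \cite[\S5.3]{BFT}). The sum is over prime
divisors, and
$\Res_E(f\wedge u_2\wedge\dots\wedge u_m)
=\ord_E(f)\,(u_2\wedge\dots\wedge u_m)|_E$ if the $u_i$ are units
along $E$. We write $W_m=T_m(t_1,\dots,t_m)$, where the $t_i$ are the
coordinates of $\square^m$.

\subsection{The regulator of Burgos and Feliu}\label{BFreg}
Let $\mD_{\A}^{r,-m}$ be the normalized part of
$\tau\mD^r_{\log}(X\times\square^m,p)$. For $r\le 2p$, let
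$\mD^{r,-m}_{\A,\mathcal Z}$ be the group of normalized pairs
$(\omega,g)$, where $\omega\in\mD^{r,-m}_{\A}$ and
$g\in\mD^{r-1}_{\log}(X\times\square^m\setminus Z,p)$ for some closed
subset $Z$ of codimension $p$ meeting the faces properly. If $r=2p$
one requires $d_{\mD}g=\omega$, and the pair then represents the class
of a real cycle $z(g)$ supported on $Z$. If $r<2p$ we put $z(g)=0$. On
$X\times\square^m$ one has \cite{Bu1,Bu2}
\begin{equation}\label{green}
d[g]=[dg],\qquad d_{\mD}[g]=[d_{\mD}g]-\delta_{z(g)}.
\end{equation}
The total differentials are $d\omega=d_{\mD}\omega+(-1)^r\delta\omega$
and
$d(\omega,g)=(d_{\mD}\omega,\omega-d_{\mD}g)+(-1)^r(\delta\omega,\delta g)$.
The complex $\mD^{2p-*}_{\A,\mathcal H}(X,p)_0$ consists of triples
$(z,(\omega,g),\alpha)$, with $z\in Z^p_c(X,*)_0\otimes\R$ and
$\alpha\in\mD_{\A}$, and
\begin{displaymath}
d(z,(\omega,g),\alpha)=(\delta z+z(g),-d(\omega,g),d\alpha-\omega).
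\end{displaymath}
The formulas $\rho(z)=(z,0,0)$ and $\beta(\alpha)=(0,0,\alpha)$ define
chain morphisms
\begin{displaymath}
Z^p_c(X,*)_0\xrightarrow{\ \rho\ }\mD^{2p-*}_{\A,\mathcal H}(X,p)_0
\xleftarrow{\ \beta\ }\tau\mD^{2p-*}_{\log}(X,p).
\end{displaymath}

\begin{thm}[{\cite[Corollary 2.9, Proposition 2.13, Theorem 3.5]{BF}}]
\label{BFthm}
The morphism $\beta$ is a quasi-isomorphism. The induced maps
$\rho:CH^p(X,n)\to H^{2p-n}_{\mD}(X,\R(p))$, composed with Bloch's
isomorphism $K_n(X)_{\Q}\cong\bigoplus_pCH^p(X,n)_{\Q}$, give
Beilinson's regulator.\hfill$\square$
\end{thm}

\section{Cycles on projective simplices}

A \emph{face} of $\P^m$ is a non-empty coordinate subspace, possibly
$\P^m$ itself. The inclusion of the face $z_i=0$ is $\partial^i$. We
will need to impose support conditions also along $X$.

\begin{df}
A \emph{condition} on a scheme $X$ is a pair $(S,d)$, with
$S\subset X$ constructible and $d\in\Z$. A closed subset
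$Z\subset X\times\P^m$ \emph{satisfies} it if
\begin{displaymath}
\dim\big(Z\cap(S\times F)\big)\le d+\dim F\qquad\text{for every face }F.
\end{displaymath}
Let $\fs$ be a finite set of conditions. We denote by $C_r(X,\fs)$ the
complex whose $m$-th group consists of the cycles of dimension $r+m$
on $X\times\P^m$ whose support satisfies $\fs$. Here $(X,r)$ is always
understood to belong to $\fs$, and we write $C_r(X)$ if it is the only
condition. The differential is $\partial=\sum(-1)^i\partial_i$, where
$\partial_i=(\partial^i)^*$. For $X$ equidimensional we put
$\bZ^p_s(X,*)=C_{\dim X-p}(X)$.
\end{df}

Inverse images of conditions are denoted by the same letter. We put
$\fs+a=\{(S,d+a)\}$, and we write $\fs\langle a\rangle$ for the
conditions $(S\times F,d+\dim F)$ on $X\times\P^a$, where $F$ runs
over the faces of $\P^a$.

Intersection products are the refined ones of \cite{Fu}. We use them
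only when the set-theoretic intersection has at most the expected
dimension. They are then well-defined cycles, and the commutativity,
functoriality and projection formulas of \cite[Chapters 2, 6 and 8]{Fu}
are equalities of cycles. In particular, they commute with the
$\partial_i$.

Given a morphism $A\to Y$ and $d\in\Z$, let $Y_a\subset Y$ be the
locus where the fibre has dimension $a\ge0$. The \emph{conditions
attached to} $(A,d)$ are the pairs $(Y_a,d-a)$. If
$\Gamma\subset Y\times\P^m$ satisfies them, then
\begin{equation}\label{attached}
\dim\big(A\times_Y(\Gamma\cap(Y\times F))\big)\le d+\dim F
\qquad\text{for every face }F.
\end{equation}

\section{Moving lemmas}\label{secmoving}

\subsection{Homotopies parametrized by $\P^1$}
For a set $\fs$ of conditions on $X$, let $\fs^\dagger$ consist of the
conditions $(S\times\P^1,d+1)$, $(S\times0,d)$ and $(S\times\infty,d)$
on $X\times\P^1$, for $(S,d)\in\fs$.

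\begin{prop}\label{homotopy}
Let $\fs\subset\ft$, and let $W\in C_{r+1}(X\times\P^1,\fs^\dagger)_m$
be such that $\partial W$ satisfies $\ft^\dagger$. Then the fibres of
$W$ at $0$ and $\infty$ satisfy
\begin{displaymath}
W|_0-W|_\infty=\partial V+V',\qquad V\in C_r(X,\fs),\quad V'\in C_r(X,\ft),
\end{displaymath}
with $V'=0$ if $\partial W=0$.
\end{prop}
\begin{proof}
\emph{Labels.} We view $\Sym^m=\Sym^m\P^1$ as the space of effective
divisors $D$ of degree $m$. For $a\in k$, let $\partial_a$ be the
pull-back along $D\mapsto D+a$. A \emph{word} is a sequence
$\alpha=(\alpha_0,\dots,\alpha_m)$ of distinct elements of $k$. It
defines an isomorphism $\P^m\cong\Sym^m$, which sends $z$ to the
divisor of the binary form of degree $m$ given by
$\sum_iz_i\prod_{j\ne i}(T-\alpha_j)$. If $\alpha^i$ denotes $\alpha$
with $\alpha_i$ deleted, the isomorphisms for $\alpha$ and $\alpha^i$
turn $\partial^i$ into $D\mapsto D+\alpha_i$.

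A \emph{labelled chain} is a formal sum of symbols $(A;\alpha)$,
additive in $A$, where $A$ is a chain transported to $\Sym^m$ by
$\alpha$. We set
$\partial(A;\alpha)=\sum(-1)^i(\partial_{\alpha_i}A;\alpha^i)$, so that
forgetting the labels is a chain morphism.

This morphism has a section. To see this we construct integral
combinations $s_m$ of words of length $m+1$, with $s_{-1}$ the empty
word, such that deleting any one position in $s_m$ gives $s_{m-1}$.
Choose distinct $\gamma_0,\dots,\gamma_m\in k$ not used before. For
$I\subsetneq\{0,\dots,m\}$, let $s^I$ have $s_{|I|-1}$ in the
positions $I$, and $\gamma_i$ in each position $i\notin I$. Put
$s_m=\sum_I(-1)^{m-|I|}s^I$. When position $i$ is deleted, the terms
$I$ and $I\cup\{i\}$ cancel in pairs, and only the complement of
$\{i\}$ remains. It gives $s_{m-1}$. Labelling the chains of degree
$m$ by $s_m$ is the required section. So we may assume that $W$ is a
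labelled chain. Let $L\subset k$ be the finite set of its labels.

Choose distinct $b_1,\dots,b_{m+1}\in k\setminus L$, successively
general. A non-empty subvariety of $\Sym^m$ lies in only finitely many
of the hyperplanes $\{D\ni b\}$. Hence, for each term $(A;\alpha)$ of
$W$, the bounds $\fs^\dagger$ hold with the faces replaced by any of
the loci $\{D\supset K\}$, $K\subset\alpha\cup\{b_1,\dots,b_{m+1}\}$.
The same is true for $\partial W$ and $\ft^\dagger$.

\emph{The divisors $E_q$.} Let $\phi$ be a non-constant polynomial
that is $0$ on $L$ and $1$ at each $b_j$. For $q\ge0$, let $E_q$ be
the divisor on $\P^1\times\Sym^q$ of the function
\begin{displaymath}
g_q(t,u_1+\dots+u_q)=1+(t-1)\phi(u_1)\cdots\phi(u_q).
\end{displaymath}
Then $E_0=[0]-[\infty]$, $\partial_aE_q=0$ for $a\in L$, and
$\partial_{b_j}E_q=E_{q-1}$ for $q\ge1$. Let $G=\{D\supset K\}$ be
non-empty, with $K\subset L\cup\{b_j\}$. For $t\ne0,\infty$, the set
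$\{t\}\times G$ is not contained in $|E_q|$. Indeed, $g_q(t,\cdot)$ is
equal to $1$ on $G$ if $K$ meets $L$. Otherwise it is equal to $t$ if
$G$ is a point, and non-constant if $\dim G>0$.

For a cycle $A$ on $X\times\P^1\times\Sym^l$, let $E_q*A$ be the
direct image of $E_q\cdot(A\times\Sym^q)$ under the map to
$X\times\Sym^{l+q}$ that forgets $t$ and adds the two divisors. The
inverse image of $\{D\supset K\}$ under addition is a union of
products $G'\times G$ of loci of the same kind, with
$\dim G'+\dim G=l+q-|K|$. Suppose that $A$ satisfies the bounds
$\fs^\dagger$ over $G'$, and let $(S,d)\in\fs$. Over $S$ and
$G'\times G$, the intersection has dimension at most
$(d+1+\dim G')+(\dim G-1)$ where $t\neq0,\infty$, and at most
$(d+\dim G')+\dim G$ where $t=0,\infty$. So $E_q*A$ satisfies the
bounds $\fs$ over $\{D\supset K\}$. Moreover, the hyperplane
$\{D\ni a\}$ pulls back to the sum of the corresponding hyperplanes of
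the two factors. Therefore
\begin{equation}\label{leibniz}
\partial_a(E_q*A)=E_q*\partial_aA+(\partial_aE_q)*A,
\end{equation}
where $\partial_a$ is zero on $\Sym^0$.

\emph{The homotopy.} Put $A_q=\partial_{b_q}\cdots\partial_{b_1}A$ and
define
\begin{displaymath}
\Phi_q(A;\alpha)=(E_q*A_q;\alpha),\qquad
h_q(A;\alpha)=(E_{q+1}*A_q;\,b_{q+1},\alpha).
\end{displaymath}
By the above, $h_qW$ satisfies $\fs$ and $h_q\partial W$ satisfies
$\ft$. Equation \eqref{leibniz} gives
$\partial h_qW+h_q\partial W=\Phi_qW+\Phi_{q+1}W$ for $0\le q\le m$.
Since $\Phi_0W=W|_0-W|_\infty$ and $\Phi_{m+1}W=0$, we can take
$V=\sum_{q=0}^m(-1)^qh_qW$ and $V'=\sum_{q=0}^m(-1)^qh_q\partial W$.
\end{proof}

\subsection{Chow's moving lemma}
With Proposition \ref{homotopy} at hand, the classical method of
generic projections \cite{Ro} applies.

\begin{prop}\label{moving}
Let $Y$ be a smooth projective variety of dimension $n$ and let $\fs$
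be a finite set of conditions on $X$. Let $\ft$ consist of $\fs$ and
finitely many conditions $(S\times T,d+c)$ on $X\times Y$, where
$(S,d)\in\fs$ and $\dim T\le n+c$. Then the inclusion
$C_r(X\times Y,\ft)\subset C_r(X\times Y,\fs)$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
Suppose first that $Y=\P^n$. Let $Z$ satisfy $\fs$ and let
$\partial Z$ satisfy $\ft$. For a square matrix $M$ of size $n+1$, the
class of $t_0y+t_1My$ modulo $y'$ is a section of a vector bundle of
rank $n$ on $\P^1\times\P^n\times\P^n$, with coordinates
$(t=t_1/t_0,y,y')$. Over $t=0$ its zero scheme is the diagonal. At a
point with $t\ne0$, its vanishing is a condition of codimension $n$ on
$M$. Intersect $Z\times\P^1\times\P^n$ with the zero section and
forget $y$. We obtain a family $W$ with $W|_0=Z$.

Take $M$ general. Over $S$, a face $F$, $y'\in T$ and $t\ne0$, the
intersection has dimension at most
$(d+\dim F)+1+\dim T-n\le d+c+1+\dim F$. Over $t=\infty$ the bound is
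one less. Thus $W$ satisfies $\fs^\dagger$ and $W|_\infty$ satisfies
$\ft$. Since $\partial W$ is the family associated with $\partial Z$,
it satisfies $\ft^\dagger$. By Proposition \ref{homotopy}, $Z$ is a
boundary modulo $C_r(X\times Y,\ft)$, as required.

For general $Y$, let $\ft_a$ be obtained from $\ft$ by keeping $\fs$
and replacing each $c$ by $c+a$. For $a\ge n$ these conditions follow
from $\fs$. So let $a\ge1$, let $Z$ satisfy $\ft_a$ and let
$\partial Z$ satisfy $\ft_{a-1}$. It suffices to show that $Z$ is a
boundary in $C_r(X\times Y,\ft_a)/C_r(X\times Y,\ft_{a-1})$.

Let $\pi:Y\to\P^n$ be a general linear projection. It is finite and
flat. Let $R\subset Y\times_{\P^n}Y$ be the closed set of pairs
$(y,y')$ such that $y\ne y'$ or $\pi$ is ramified at $y$. Then
$\pi^{-1}\pi|Z|=|Z|\cup R(|Z|)$, and $\pi^*\pi_*Z-Z$ is supported on
$R(|Z|)$. We claim that $R(|Z|)$ satisfies $\ft_{a-1}$. For $y\ne y'$,
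the equation $\pi(y)=\pi(y')$ has codimension $n$ in the space of
projections. So the pairs with $y\ne y'\in T$ contribute dimension at
most $d+c+\dim F$. The pairs with $y=y'$ contribute a nowhere dense
subset of $|Z|\cap(S\times T\times F)$, because a general $\pi$ is
unramified at finitely many given points. This proves the claim.

It follows that $\pi_*Z$ satisfies the conditions $\pi\ft_a$, in which
$T$ is replaced by $\pi(T)$. Likewise $\pi_*\partial Z$ satisfies
$\pi\ft_{a-1}$. By the case of $\P^n$, we have $\pi_*Z=\partial V+V'$,
where $V$ satisfies $\pi\ft_a$ and $V'$ satisfies $\pi\ft_{a-1}$.
Hence $Z\equiv\pi^*\pi_*Z\equiv\partial\pi^*V$ modulo chains that
satisfy $\ft_{a-1}$.
\end{proof}

\begin{cor}\label{cells}
\begin{enumerate}
\item Let $L_j\subset\P^n$ be linear subspaces of dimension $j$. The
map $(a_j)\mapsto\sum a_j\times L_j$ is a quasi-isomorphism
$\bigoplus_{j=0}^nC_{r-j}(X,\fs-j)\to C_r(X\times\P^n,\fs)$.
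\item The pull-back
$C_r(X,\fs)\to C_{r+n}(X\times\P^n,\fs\langle n\rangle)$ is a
$\Sigma$-equivalence, where $[N]$ acts as the identity on the source
and by pull-back on the factor $\P^n$ of the target.
\item If $Y$ is a smooth projective toric variety, the direct image
$C_0(Y)\to C_0(\Spec k)$ is a $\Sigma$-equivalence, where $[N]$ acts
by direct image on $Y$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $Y$ be smooth, projective and toric, of dimension $n$. The Chow
groups of $Y\times Y$ are generated by orbit closures
\cite[\S5.1]{Fu2}. So there is a cycle $Q$ on $\P^1\times Y\times Y$,
with components dominating $\P^1$, such that
$Q|_0-Q|_\infty$ is the diagonal minus a sum
$\sum c_\nu V'_\nu\times V_\nu$ of products of orbit closures. We may
assume that the only $V_\nu$ of dimension zero is a given fixed point
$y_0$. For $Y=\P^n$ we may instead take the $V_\nu$ to be the $L_j$.

Let $Z\in C_r(X\times Y,\fs)$ be closed. Let $(T,c)$ run over the
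conditions on the first factor $Y$ attached to $(|Q|,1)$, to the
fibres of $|Q|$ at $0$ and $\infty$ with the integer $0$, and to
$(V'_\nu,-\dim V_\nu)$. They satisfy $\dim T\le n+c$. By Proposition
\ref{moving} we may assume that $Z$ satisfies all the
$(S\times T,d+c)$. The image of $Z$ under the correspondence $Q$ then
satisfies $\fs^\dagger$. By Proposition \ref{homotopy}, $Z$ is
homologous to $\sum c_\nu a_\nu\times V_\nu$, where
$a_\nu=\pr_*(Z\cdot V'_\nu)$ is closed.

This gives surjectivity in (1). If $\sum a_j\times L_j=\partial V$,
intersect $V$ with a general linear subspace of codimension $j$ and
push forward along $\P^n$. The result has boundary $a_j$, which gives
injectivity.

For (2), Proposition \ref{moving} allows us to replace
$\fs\langle n\rangle$ by $\fs+n$. Apply (1) to coordinate subspaces.
They satisfy $[N]^*L_j=N^{n-j}L_j$, and Lemma \ref{weights} concludes.

For (3), the inclusion of $y_0$ gives an equivariant section. Its
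cokernel in homology is negligible, because
$[N]_*V_\nu=N^{\dim V_\nu}V_\nu$.
\end{proof}

\begin{obs}\label{cubes}
Proposition \ref{moving} and Corollary \ref{cells} hold, with the same
proofs, when the simplices $\P^m$ are replaced by the cubes
$\square^m$ (compare \cite{Bl1}). In that case Proposition
\ref{homotopy} is immediate: one restricts the family to
$\square\subset\P^1$ and regards $t$ as a new cubical coordinate.
\end{obs}

\section{Localization}

Let $D\subset X$ be closed and put $U=X\setminus D$. In this section
$\fs$ is a finite set of conditions on $X$, all of which, except
$(X,r)$, have $S\subset U$. There is an exact sequence
\begin{equation}\label{locseq}
0\to C_r(D)\to C_r(X,\fs)\to C_r(U,\fs).
\end{equation}
We will show that the cokernel of the last map is acyclic.

\subsection{Toric modifications}
The following argument is Tevelev's \cite{Te}.

\begin{lemma}\label{flat}
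Let $\mathbb T\subset\P^l$ be the open torus and let
$A\subset X\times\mathbb T$ be closed of dimension at most $r+l$. There
is a projective toric modification of $\P^l$ such that, for every
toric modification $Y$ of it, the closure $\widetilde A$ of $A$ in
$X\times Y$ satisfies $\dim(\widetilde A\cap(X\times O))\le r+\dim O$
for all orbits $O$.
\end{lemma}
\begin{proof}
We may assume that $X$ is projective. Let $\overline A$ be the closure
of $A$ in $X\times\P^l$. The map $t\mapsto t^{-1}\overline A$ from
$\mathbb T$ to the Hilbert scheme is equivariant, so the normalized
closure of its graph is a projective toric modification of $\P^l$.
Over $Y$ we obtain a flat family. Its intersection with
$X\times\mathbb T\times Y$ is $\{(x,s,y)\mid(x,sy)\in\widetilde A\}$,
since both sets are the closure of their common part over
$\mathbb T\subset Y$. The fibre over $y\in O$ has dimension at most
$r+l$, and it maps onto $\widetilde A\cap(X\times O)$ with fibres of
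dimension $l-\dim O$.
\end{proof}

Suppose given smooth projective toric modifications
$\pi_l:Y_l\to\P^l$, for $0\le l\le m$, such that each coordinate
projection $\P^l\dashrightarrow\P^{l'}$ induces a morphism
$\pr:Y_l\to Y_{l'}$. For a non-empty set $J\subset\{0,\dots,m\}$, let
$\P_J$ be the corresponding face of $\P^m$ and let $Y_J\to\P_J$ be a
copy of $\pi_{|J|-1}$. An orbit closure $V\subset Y_J$ maps onto a
face $\P_{\sigma(V)}$, with $\sigma(V)\subset J$.

Let $\mJ_I$ be the set of pairs $(J,V)$, where $J\subset I$ and $V$ is
an orbit closure in $Y_J$. We order it by
\begin{displaymath}
(J,V)\le(J',V')\quad\Longleftrightarrow\quad
\sigma(V)\subset J'\subset J\ \text{ and }\ \pr(V)\subset V'.
\end{displaymath}
The projection $\P_J\dashrightarrow\P_{J'}$ is the identity on
$\P_{J'}$. So, in this situation, $\pr:V\to V'$ commutes with the maps
to $\P_I$, and $\sigma(V)=\sigma(\pr V)\subset\sigma(V')$.

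\begin{lemma}\label{poset}
The poset $\mJ_I$ is contractible for every non-empty $I$.
\end{lemma}
\begin{proof}
We use induction on $|I|$, the case $|I|=1$ being trivial. Let
$\mJ^\circ=\mJ_I\setminus\{(I,Y_I)\}$ and let $\mathcal B$ be the
poset of non-empty proper subsets of $I$. For $K\in\mathcal B$, the
subposet $\{(J,V)\mid\sigma(V)\subset K\}$ retracts onto $\mJ_K$ by
the order-preserving map $(J,V)\mapsto(J\cap K,\pr V)$, which is
greater than or equal to the identity. So this subposet is
contractible. By \cite[Theorem A]{Qu}, $\sigma:\mJ^\circ\to\mathcal B$
is a homotopy equivalence.

Let $\mathcal K\subset\mJ^\circ$ consist of the pairs with $J=I$. Up
to reversing the order, $\sigma:\mathcal K\to\mathcal B$ sends a
non-zero cone of the fan of $Y_I$ to the smallest cone of the fan of
$\P_I$ that contains it. This is the map induced by a subdivision of a
sphere, so it is a homotopy equivalence. Hence so is
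$\mathcal K\subset\mJ^\circ$. Finally, $\mJ_I$ is obtained from
$\mJ^\circ$ by attaching a cone over $\mathcal K$.
\end{proof}

\subsection{Localization after inverting $\Sigma$}
Let $[N]$ act on the complexes \eqref{locseq} by pull-back on the
simplices $\P^m$.

\begin{prop}\label{weakloc}
The cokernel of $C_r(X,\fs)\to C_r(U,\fs)$ has negligible homology.
\end{prop}
\begin{proof}
Let $Z\in C_r(U,\fs)_m$ with $\partial Z=Z'|_U$ for some
$Z'\in C_r(X,\fs)$. We must find $\theta\in\Sigma$ such that
$\theta^*Z$ extends to $X$ up to a boundary.

\emph{The modifications.} For $l\le m$, let $Z_l\subset U\times\P^l$
be the union of the inverse images of $|Z|$ under all face maps
$\P^l\to\P^m$. It has pure dimension $r+l$ or is empty. By successive
refinement of fans, choose modifications $\pi_l:Y_l\to\P^l$ as above
to which Lemma \ref{flat} applies, for the closure of
$Z_l\cap(U\times\mathbb T)$ in $X\times\mathbb T$. Let
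$\widetilde Z_l$ be the closure of this set in $X\times Y_l$. Since
$\P^l$ is smooth, each component of $\pi_l^{-1}Z_l$ has dimension at
least $r+l$. The part of $\pi_l^{-1}Z_l$ over an orbit $O$ has
dimension at most $r+\dim O$. Hence
$\pi_l^{-1}Z_l\subset\widetilde Z_l$.

\emph{The conditions.} Call a condition $(T,c)$ on a toric variety
\emph{transversal} if $\dim(T\cap O)\le c+\dim O$ for each orbit $O$.
The conditions attached to the following pairs are transversal:
\begin{itemize}
\item $(|Z|\cap(S\times\P^m),d)$ on $\P^m$, for $(S,d)\in\fs$;
\item $(|Z'|,r)$ on $\P^{m-1}$;
\item $(\widetilde Z_l,r)$ on $Y_l$, for $l\le m$.
\end{itemize}
Consider the varieties $\P^l$ and the orbit closures in the $Y_l$,
together with the face maps, the inclusions and the restrictions of
$\pi_l$ and $\pr$. These maps have finitely many composites. They
commute with $[N]$ and send each orbit onto an orbit by a
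homomorphism, so they pull back transversal conditions to transversal
conditions. For each of these varieties $V$, let $C'(V)\subset C_0(V)$
be defined by the inverse images of the listed conditions under all
composites. Then $C'$ is stable under direct image by these maps, and
$C'(V)\to C_0(V)$ is a quasi-isomorphism by Proposition \ref{moving}.

\emph{Lifting the diagonal.} Let $G(l)$ be the homotopy colimit of
$(J,V)\mapsto C_0(V)$ over $\mJ_{\{0,\dots,l\}}$. That is, $G(l)$ is
the simple complex of
\begin{displaymath}
q\longmapsto\bigoplus_{(J_0,V_0)<\dots<(J_q,V_q)}C_0(V_0).
\end{displaymath}
Direct image on the terms with $q=0$ gives $f:G(l)\to C_0(\P^l)$. By
Corollary \ref{cells}(3) and Lemma \ref{poset}, both sides map to
$C_0(\Spec k)$ by $\Sigma$-equivalences. So $f$ is a
$\Sigma$-equivalence. Using $C'$ we obtain in the same way a
quasi-isomorphic subcomplex $G'(l)\subset G(l)$, which maps to
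$C'(\P^l)$. All these complexes are covariant for the face maps.

For such a system of complexes $K(l)$, put
\begin{displaymath}
\Tot(K)_q=\bigoplus_{l=0}^mK(l)_{l+q},\qquad
(dx)_l=\partial x_l-(-1)^q\sum_i(-1)^i\partial^i_*x_{l-1}.
\end{displaymath}
This construction preserves quasi-isomorphisms and
$\Sigma$-equivalences. The diagonals $e_l\subset\P^l\times\P^l$ form a
cycle $e\in\Tot(C_0(\P^\cdot))_0$. So, for some $\theta\in\Sigma$, the
class of $\theta_*e$ comes from $\Tot(G)$. The chain $[N]_*e_l$ is the
graph of $[N]$, and it satisfies every transversal condition. Hence
$\theta_*e\in\Tot(C'(\P^\cdot))$, and there are $g\in\Tot(G')_0$ and
$h\in\Tot(C'(\P^\cdot))_1$ with $\theta_*e=f(g)+dh$. In particular,
\begin{equation}\label{lift}
\theta_*e_m=f(g_m)+\partial h_m+\sum_i(-1)^i\partial^i_*h_{m-1}.
\end{equation}

\emph{Conclusion.} For $\Gamma\in C'(\P^m)_q$, intersect
$Z\times\Gamma$ with the diagonal of $\P^m$ and push forward to
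$U\times\P^q$. By \eqref{attached}, this defines a chain morphism
$\langle Z,\cdot\rangle:C'(\P^m)\to C_r(U,\fs)$. We have
$\langle Z,[N]_*e_m\rangle=[N]^*Z$ and
$\langle Z,\partial^i_*\Gamma\rangle=\langle\partial_iZ,\Gamma\rangle$.
So \eqref{lift} gives
\begin{displaymath}
\theta^*Z=\langle Z,f(g_m)\rangle+\partial\langle Z,h_m\rangle
+\langle Z',h_{m-1}\rangle|_U.
\end{displaymath}
The chain $\langle Z',h_{m-1}\rangle$ lies in $C_r(X)$, by the
conditions attached to $Z'$. The chain $f(g_m)$ is a sum of direct
images of chains $\Gamma\in C'(V)$, with $V\subset Y_l$. The
corresponding term of $\langle Z,f(g_m)\rangle$ is supported on the
image of $\widetilde Z_l\times_{Y_l}|\Gamma|$ in $X\times\P^m$. This
image is closed, and it satisfies $(X,r)$ by \eqref{attached}. The
remaining conditions of $\fs$ concern only $U$. So the first and the
last term extend to $C_r(X,\fs)$.
\end{proof}

\subsection{The localization theorem}
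A second simplicial direction allows us to remove $\Sigma$.

\begin{thm}\label{loc}
The morphism $C_r(X,\fs)/C_r(D)\to C_r(U,\fs)$ is a quasi-isomorphism.
\end{thm}
\begin{proof}
Let $K(X,\fs)$ be the simple complex of the three-term sequence
\eqref{locseq}. We have to show that it is acyclic. For $X'=D,X,U$,
consider the double complex
\begin{displaymath}
B_{a,b}(X')=C_{r+a}(X'\times\P^a,\fs\langle a\rangle)_b
=C_{r+b}(X'\times\P^b,\fs\langle b\rangle)_a
\end{displaymath}
of cycles on $X'\times\P^a\times\P^b$. Let $[N]$ act by pull-back on
$\P^b$, and let $K'$ be the simple complex of $B(D)\to B(X)\to B(U)$.

For fixed $a$, Proposition \ref{moving} shows that the corresponding
part of $K'$ is equivariantly quasi-isomorphic to
$K(X\times\P^a,\fs+a)$. By Proposition \ref{weakloc}, $\Sigma^{-1}K'$
is therefore acyclic.

For fixed $b$, the pull-back $C_r(X',\fs)\to B_{*,b}(X')$ is a
$\Sigma$-equivalence by Corollary \ref{cells}(2), with trivial action
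on the source. The simple complex of a constant semi-simplicial
complex is quasi-isomorphic to its term $b=0$. Hence $K(X,\fs)\to K'$
is a $\Sigma$-equivalence for the trivial action on $K(X,\fs)$. For
that action $\Sigma^{-1}K(X,\fs)=K(X,\fs)$, so this complex is acyclic.
\end{proof}

\section{Projective simplices and higher Chow groups}

Let $X$ be equidimensional and put $r=\dim X-p$.

\subsection{The homology of $\bZ^p_s(X,*)$}
Define $\bZ^p_{cs}(X,*)_0$ like $Z^p_{cs}(X,*)_0$, with $\P^m$ in
place of $\Delta^m$. Let $\iota^*$ denote restriction from $\P^m$ to
$\Delta^m$. Put $x_0=\P^0$. For $j\ge1$, choose a rational point
$x_j\in H_{2j}$ with non-zero coordinates. In characteristic zero we
take $x_j=(1:\dots:1:-2j)$. Since $x_j$ lies on no proper face,
$(a_j)\mapsto\sum a_j\times x_j$ is a chain morphism $\kappa$. We
obtain
\begin{equation}\label{zigzag}
\bZ^p_s(X,*)\xrightarrow{\ i\ }\bZ^p_{cs}(X,*)_0
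\xleftarrow{\ \kappa\ }\bigoplus_{j\ge0}Z^{p-2j}_c(X,*-2j)_0,
\end{equation}
where $i$ is the inclusion.

\begin{thm}\label{homology}
The morphisms $i$ and $\kappa$ are quasi-isomorphisms. Therefore
\begin{displaymath}
H_n(\bZ^p_s(X,*))\cong\bigoplus_{j\ge0}CH^{p-2j}(X,n-2j),
\end{displaymath}
and $\iota^*:H_n(\bZ^p_s(X,*))\to CH^p(X,n)$ is the projection onto
the summand $j=0$. Moreover, if $[N]$ acts by pull-back on the
simplices, the component $j=0$ of $\kappa$ is a $\Sigma$-equivalence,
so that $H_n(\Sigma^{-1}\bZ^p_s(X,*))\cong CH^p(X,n)$.
\end{thm}
\begin{proof}
Fix the cubical degree $n$. Before normalization, the corresponding
complex is $C_{r+n}(X\times\square^n,\ft)$, where $\ft$ consists of
the $(X\times F,r+\dim F)$ for the faces $F$ of $\square^n$. Identify
$\square^n$ with $\P^n\setminus\P^{n-1}$. By Theorem \ref{loc} and
Proposition \ref{moving}, there are quasi-isomorphisms
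\begin{displaymath}
C_{r+n}(X\times\square^n,\ft)\longleftarrow
\frac{C_{r+n}(X\times\P^n,\ft)}{C_{r+n}(X\times\P^{n-1})}
\longrightarrow
\frac{C_{r+n}(X\times\P^n)}{C_{r+n}(X\times\P^{n-1})}.
\end{displaymath}
By Corollary \ref{cells}(1), the pull-back from $C_r(X)$ to these
complexes is a quasi-isomorphism. Normalization is an exact functor,
and it kills a constant cubical object in degrees $n>0$. Hence $i$ is
a quasi-isomorphism.

Now fix the simplicial degree $m$. By Remark \ref{cubes}, the homology
in the cubical direction is
\begin{displaymath}
E^1_{m,n}=\bigoplus_{q=0}^mCH^{p-q}(X,n)\,h^q.
\end{displaymath}
Here $a\,h^q$ is the class of $a\times L$, for any linear subspace
$L\subset\P^m$ of codimension $q$ that meets the faces properly. Each
$\partial_i$ sends $a\,h^q$ to $a\,h^q$ if $q<m$, and to zero if
$q=m$. So, for fixed $q$, the complex $E^1_{*,n}$ has one copy of
$CH^{p-q}(X,n)$ in each degree $m\ge q$. For $m>q$, its differential
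in degree $m$ is an isomorphism if $m$ is even and zero if $m$ is odd.
This complex is acyclic if $q$ is odd. If $q=2j$, its homology is the
copy in degree $m=2j$, represented by the cycles $a\times x_j$. Thus
$\kappa$ is an isomorphism on $E^2$, and so it is a quasi-isomorphism.

The restriction $\iota^*$ maps \eqref{zigzag} to \eqref{levine}. It is
the identity on the summand $j=0$, and it kills the others because
$x_j\in H_{2j}$. Finally, $[N]$ acts on $h^q$ by $N^q$, so the terms
with $q>0$ are negligible by Lemma \ref{weights}. This gives the last
statement.
\end{proof}

\subsection{Tame cycles}
Up to quasi-isomorphism, $\bZ^p_s(X,*)$ is a subcomplex of Bloch's
complex.

\begin{df}
A cycle $Z\in Z^p_s(X,m)$ is \emph{tame} if its closure in
$X\times\P^m$ meets all faces properly, and the boundary of this
closure has no component in $X\times H_{m-1}$. The tame cycles form a
subcomplex $Z^p_t(X,*)\subset Z^p_s(X,*)$.
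\end{df}

\begin{prop}\label{tame}
Taking closures gives a quasi-isomorphism $Z^p_t(X,*)\to\bZ^p_s(X,*)$.
In particular, every class in $CH^p(X,n)$ has a tame representative.
\end{prop}
\begin{proof}
Let $Z\in\bZ^p_s(X,m)$ be irreducible and contained in $X\times H_m$.
For a general $w\in k^{m+1}$, let $c(Z)$ be the closure of the inverse
image of $Z$ under the projection
$\P^{m+1}\dashrightarrow\P^m$, $(z:z_{m+1})\mapsto z+z_{m+1}w$. The
centre lies on no proper face. Each proper face maps isomorphically
onto a face of $\P^m$, onto the point $w$, or onto the span of a face
and $w$. Since $w$ is general, $Z$ meets these subspaces properly. So
$c(Z)\in\bZ^p_s(X,m+1)$, and $\partial_{m+1}c(Z)=Z$.

On $c(Z)$ we have $z_0+\dots+z_m+(\sum w_i)z_{m+1}=0$, with
$\sum w_i\ne1$. A component of $\partial_ic(Z)$, $i\le m$, contained
in $X\times H_m$ would therefore lie in the face $z_{m+1}=0$, which is
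impossible. Hence every chain of $\bZ^p_s(X,m)$ differs by a boundary
from a chain with no component in $X\times H_m$. Applied to closed
chains, this proves surjectivity in homology. Applied to a chain that
bounds the closure of a tame cycle, it proves injectivity. The last
assertion follows from Theorem \ref{homology}.
\end{proof}

\section{Comparison of regulators}

In this section $X$ is a smooth equidimensional quasi-projective
complex variety, and $\overline X$ and $B$ are as in \S\ref{currents}.

\subsection{Goncharov's currents on projective simplices}
Let $Z\subset X\times\square^n\times\P^m$ be an irreducible subvariety
of codimension $p$ that meets the faces properly. Let $M$ be a
resolution of its closure in $\overline X\times(\P^1)^n\times\P^m$ on
which the inverse image of the proper faces has simple normal
crossings, and let $\pi:M\to\overline X$ be the projection. We put
\begin{displaymath}
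\mP(Z)=\pi_*\Big[T_{n+m}\Big(t_1,\dots,t_n,
\frac{z_1}{z_0},\dots,\frac{z_m}{z_0}\Big)\Big]
\in\tau\mD_D^{2p-n-m}(X,p).
\end{displaymath}
This current is given by integrals over a dense open subset of $Z$, so
it does not depend on $M$. Goncharov's current $\mP_s(Z)$, for
$Z\in Z^p_s(X,m)$, is the value of $\mP$ on the closure of $Z$.

\begin{prop}\label{chain}
The map $\mP:\bZ^p_{cs}(X,*)_0\to\tau\mD^{2p-*}_D(X,p)$ is a chain
morphism. It satisfies $\mP\circ[N]^*=\mP$, and $\mP\circ\kappa$
vanishes on the summands with $j\ge1$.
\end{prop}
\begin{proof}
Put $q=n+m$ and apply \eqref{residue} on $M$. A divisor $E$ lying over
$B$ contributes zero on null forms. A divisor on which some $t_i$
equals $1$ has zero residue. For any other $E$, the generic point maps
to $X\times O$, where $O$ is the interior of a face of
$\square^n\times\P^m$. Let $c$ be the codimension of $O$. If $c=0$ the
residue is zero.

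If $c\ge1$, choose a basis $\chi_1,\dots,\chi_q$ of the characters of
the torus such that $\ord_E\chi_i=0$ for $i\ge2$, and such that
$\chi_{c+1},\dots,\chi_q$ are coordinates on $O$. The residue is
$\pm\ord_E(\chi_1)\,\chi_2\wedge\dots\wedge\chi_q$. Let $\eta$ be a
test form. Each term of $\eta\wedge T_{q-1}(\chi_2,\dots,\chi_q)$ has
a factor pulled back from $Z\cap(X\times O)$, of degree at least
\begin{displaymath}
2\dim E-(c-1)=2(\dim Z-c)+(c-1).
\end{displaymath}
Since $Z\cap(X\times O)$ has dimension at most $\dim Z-c$, this factor
vanishes if $c\ge2$. (A similar count appears in \cite[\S2.1]{Bo}.) By
the projection formula, the divisors with $c=1$ over a given face of
codimension one add up to $\mP$ of the intersection of $Z$ with that
face. The sign is $(-1)^i$ for $t_i=0$, $(-1)^{i+1}$ for $t_i=\infty$
and $(-1)^{n+i}$ for $z_i=0$. So $\mP$ is a chain morphism.

The map $[N]$ of $\P^m$ has degree $N^m$, and pull-back by it
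multiplies the form $T_{n+m}$ by $N^m$. This gives
$\mP([N]^*Z)=\mP(Z)$. Finally, $z_1/z_0=1$ at $x_j$ for $j\ge1$, so
the form vanishes on $a\times x_j$.
\end{proof}

\subsection{The cubical comparison for open varieties}
For proper $X$, the results of this subsection are those of
\cite[\S6.3]{BFT}.

\begin{lemma}\label{stokes}
Let $g\in\mD^s_{\log}(X\times\square^m\setminus Z,p)$ be either the
second entry of a pair in $\mD^{s+1,-m}_{\A,\mathcal Z}$, or an element
of $\mD^{s,-m}_{\A}$. In the latter case put $Z=\emptyset$ and
$z(g)=0$. Then $\eta\wedge(g\bullet W_m)$ is integrable for every null
form $\eta$. The resulting current $I(g)=\pr_*[g\bullet W_m]$ in
$\mD_D^{s-m}(X,p)$ satisfies
\begin{displaymath}
d_{\mD}I(g)=I(d_{\mD}g)+(-1)^sI(\delta g)-\mP(z(g)).
\end{displaymath}
\end{lemma}
\begin{proof}
Put $e=\dim X+m$. Let $K\subset\overline X\times(\P^1)^m$ be the union
of the complement of $X\times\square^m$ and the intersections of $Z$
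with the proper faces. Put $\lambda=-\log\sum\|b_i\|^2$, where the
$b_i$ are sections of a hermitian line bundle that generate the ideal
of $K$.

\emph{Integrability.} Choose a smooth compactification $M$ of
$X\times\square^m\setminus Z$ that dominates the blow-up of $K$ and on
which $g$ has logarithmic singularities. We can assume that its
boundary and the closures of the faces of codimension one form a
simple normal crossing divisor $\bigcup E_a$, with local equations
$y_a$. Let $\mathcal A$ be the exterior algebra of the $C^\infty$
bundle spanned by $\Omega^1_M(\log\bigcup E_a)$ and its conjugate. A
smooth form whose pull-back to $E_a$ is zero vanishes on $E_a$ as a
section of $\mathcal A$. A smooth section of $\mathcal A$ of top
degree that vanishes on every $E_a$ is $O(\prod|y_a|^{-1})$ times a
volume form. It is therefore integrable, even after multiplication by
a polynomial in the $\log|y_a|$.

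Let $\xi$ be one of $1$, $\partial\lambda$, $\bar\partial\lambda$. If
$Z=\emptyset$ or $m=0$, we also allow
$\partial\lambda\wedge\bar\partial\lambda$ and
$\partial\bar\partial\lambda$. These are smooth sections of
$\mathcal A$. We claim that every form
$\xi\wedge\eta\wedge(g\bullet W_m)$ of top degree, with $\eta$ null, is
integrable.

Locally on $M$, it is a sum of terms $\xi\wedge\eta\wedge u\wedge w$
multiplied by polynomials in the $\log|y_a|$ with smooth coefficients.
Here $u$ comes from $g$ or $dg$. It is a smooth section of
$\mathcal A$, it is a smooth form off the boundary of $M$, and it has
degree at most $2p-1$ if $Z\ne\emptyset$. The form $w$ is a monomial
in the $t_i$, in the sense of \S\ref{forms}, from which any singular
factor $\log|t_i|$ has been removed. By continuity, it suffices to
show that each term vanishes at a general point of each $E_a$. There
are three cases.
\begin{enumerate}
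\item $E_a$ lies over $B$ or over $t_i=1$. Then $\eta$, or the $i$-th
factor of $w$, is smooth and has zero pull-back to $E_a$.
\item $E_a$ is the closure of a face $t_i=0,\infty$. Then $\xi$,
$\eta$ and $u$ are smooth at the point, and $w$ does not contain both
$dt_i/t_i$ and $d\bar t_i/\bar t_i$.
\item The point maps to $Z\cap(X\times O)$, where $O$ is the interior
of a face of codimension $c\ge0$. This set has dimension at most
$e-p-c$. If $c=0$, the form $\xi\wedge\eta\wedge w$ is smooth near the
image of the point and has degree at least $2e-2p+1$. If $c\ge1$,
remove from $\eta\wedge w$ the factors that are singular along $O$.
What remains is smooth and has degree at least $2e-2p-c$. In both
cases the degree exceeds $2(e-p-c)$, so the pull-back to $E_a$ is zero.
\end{enumerate}
This proves the claim. The bounds involve finitely many derivatives of
$\eta$, so $I(g)$ is a current.

\emph{The differential.} Near each point outside $K$, one of $g$ and
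$W_m$ is smooth. There $[g\bullet W_m]$ is the product of the smooth
factor with the current of the other factor. This follows from
$d[g]=[dg]$, and from the fact that the components of $d[W_m]$ of
types $(m,0)$ and $(0,m)$ carry no residue. So the Leibniz rule,
\eqref{green} and \eqref{residue} give, outside $K$,
\begin{multline*}
d_{\mD}[g\bullet W_m]=[d_{\mD}g\bullet W_m]-\delta_{z(g)}\wedge W_m\\
+(-1)^s\sum_{i=1}^m\sum_{j=0,1}(-1)^{i+j}
(\delta^i_j)_*[(\delta^i_j)^*g\bullet W_{m-1}],
\end{multline*}
where $\delta^i_0$ and $\delta^i_1$ are the inclusions of the faces
$t_i=0$ and $t_i=\infty$.

Let $\chi$ be a smooth function equal to $1$ on $(-\infty,1]$ and to
$0$ on $[2,\infty)$. Evaluate the last equation on
$\chi(\varepsilon\lambda)\eta$, which has compact support outside $K$.
The operator $d_{\mD}$ on the left has order two only if $s=2p+m-1$,
and this forces $m=0$ or $Z=\emptyset$. Derivatives of null forms are
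null. Hence, by the claim, the terms that contain a derivative of
$\chi(\varepsilon\lambda)$ are $O(\varepsilon)$. The other terms
converge, as $\varepsilon\to0$, by dominated convergence. The limit is
the stated equation.
\end{proof}

\begin{prop}\label{psi}
The formula $\psi(z,(\omega,g),\alpha)=\mP(z)-I(g)+I(\alpha)$ defines
a quasi-isomorphism
\begin{displaymath}
\psi:\mD^{2p-*}_{\A,\mathcal H}(X,p)_0\longrightarrow\tau\mD^{2p-*}_D(X,p)
\end{displaymath}
such that $\psi\circ\rho=\mP$ on $Z^p_c(X,*)_0$ and
$\psi\circ\beta=[\,\cdot\,]$.
\end{prop}
\begin{proof}
On the first and third entries, $\psi$ commutes with the differentials
by Proposition \ref{chain} and Lemma \ref{stokes}. For
$(\omega,g)\in\mD^{r,-m}_{\A,\mathcal Z}$, the same lemma gives
\begin{align*}
\psi(d(0,(\omega,g),0))
&=\mP(z(g))+I(\omega-d_{\mD}g)+(-1)^rI(\delta g)-I(\omega)\\
&=-d_{\mD}I(g).
\end{align*}
The two identities hold by definition. Since $\beta$ and
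\eqref{fujiki} are quasi-isomorphisms, so is $\psi$.
\end{proof}

\subsection{Solution of Goncharov's problem}

\begin{thm}\label{main}
Let $X$ be a smooth equidimensional quasi-projective complex variety.
\begin{enumerate}
\item Goncharov's currents define a chain morphism
$\mP:\bZ^p_s(X,*)\to\tau\mD_D^{2p-*}(X,p)$. The map that it induces in
homology is the composition
\begin{displaymath}
H_n(\bZ^p_s(X,*))\xrightarrow{\ \iota^*\ }CH^p(X,n)
\xrightarrow{\ \rho\ }H^{2p-n}_{\mD}(X,\R(p)),
\end{displaymath}
in which $\iota^*$ is a split surjection.
\item Every class of $CH^p(X,n)$ has a tame representative $Z$. The
current $\mP_s(Z)$ is closed, and its class does not depend on the
choice of $Z$. The resulting map
\begin{displaymath}
K_n(X)_{\Q}\cong\bigoplus_pCH^p(X,n)_{\Q}\xrightarrow{\ \mP_s\ }
\bigoplus_pH^{2p-n}_{\mD}(X,\R(p))
\end{displaymath}
is Beilinson's regulator.
\end{enumerate}
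\end{thm}
\begin{proof}
By Proposition \ref{chain}, $\mP$ is a chain morphism on the middle
term of \eqref{zigzag}, and it vanishes on the summands with $j\ge1$.
By Proposition \ref{psi}, it induces $\rho$ on the summand $j=0$. So
(1) follows from Theorem \ref{homology}. Statement (2) follows from
(1), Proposition \ref{tame} and Theorem \ref{BFthm}.
\end{proof}

\begin{obs}\label{example}
Tameness cannot be dropped, in accordance with \cite{KLL}. Take
$X=\Spec\C$, $p=2$ and a line $\ell\subset H_3$ that meets the faces
properly. By \cite[\S1]{Go}, $\mP(\ell)$ is a non-zero constant times
the Bloch-Wigner dilogarithm of the cross-ratio of the four points in
which $\ell$ meets the faces. Choose $\ell$ so that this cross-ratio
is not real. Let $c(\ell)$ be the plane constructed in the proof of
Proposition \ref{tame}. Then
\begin{displaymath}
\mP_s(\partial\iota^*c(\ell))=\mP(\partial c(\ell))-\mP(\ell)
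=-\mP(\ell)\ne0
\end{displaymath}
in $H^1_{\mD}(\Spec\C,\R(2))$, although $\partial\iota^*c(\ell)$ is a
boundary in Bloch's complex.
\end{obs}

\section{Higher arithmetic Chow groups}

Let now $X$ be an equidimensional arithmetic variety over an
arithmetic field. Thus $X$ is smooth and quasi-projective, but it need
not be proper. We choose $\overline X$ over the same field. Complexes
of forms and currents are those of the associated complex variety,
restricted to the part fixed by $\overline F_\infty$. The morphisms
$\mP$, $\rho$, $\beta$ and $\psi$ respect this involution.

Let $Z\mD^{2p}_{\log}(X,p)$ be the group of closed forms of degree
$2p$, placed in degree zero. For a chain morphism
$A_*\to\tau\mD^{2p-*}_D(X,p)$, let $\widehat H_n(A_*)$ be the $n$-th
homology group of the simple of the diagram
\begin{displaymath}
A_*\longrightarrow\tau\mD^{2p-*}_D(X,p)
\xleftarrow{\ [\cdot]\ }Z\mD^{2p}_{\log}(X,p).
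\end{displaymath}
The groups $\widehat{CH}{}^p_{BF}(X,n)$ of \cite{BF} are obtained in
the same way from the diagram formed by $\rho$ and $\beta$
\cite[\S7]{BFT}. By Proposition \ref{chain}, $\mP$ is
$\Lambda$-linear for the trivial action on currents, so it extends
uniquely to a $\Lambda$-linear map on $\Sigma^{-1}\bZ^p_{cs}(X,*)_0$.

\begin{df}
Using the morphisms $\mP_s$ and $\mP$, we put
\begin{displaymath}
\widehat{CH}{}^p_G(X,n)=\widehat H_n(Z^p_t(X,*)),\qquad
\widehat{CH}{}^p_\Sigma(X,n)=\widehat H_n(\Sigma^{-1}\bZ^p_s(X,*)).
\end{displaymath}
\end{df}

For projective $X$, the first definition is Goncharov's, restricted to
tame cycles. By Proposition \ref{tame}, one obtains the same groups
from $\bZ^p_s(X,*)$.

\begin{thm}\label{arith}
For every equidimensional arithmetic variety $X$ over a field and all
$p,n\ge0$, there are isomorphisms
\begin{align*}
\widehat{CH}{}^p_G(X,n)&\cong\widehat{CH}{}^p_{BF}(X,n)\oplus
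\bigoplus_{j\ge1}CH^{p-2j}(X,n-2j),\\
\widehat{CH}{}^p_\Sigma(X,n)&\cong\widehat H_n(Z^p_c(X,*)_0)
\cong\widehat{CH}{}^p_{BF}(X,n).
\end{align*}
\end{thm}
\begin{proof}
By Proposition \ref{psi}, $\psi$ induces an isomorphism from
$\widehat{CH}{}^p_{BF}(X,n)$ to $\widehat H_n(Z^p_c(X,*)_0)$. The
quasi-isomorphisms of Proposition \ref{tame} and Theorem
\ref{homology} are compatible with $\mP$. Since $\mP\circ\kappa$ is
the zero morphism on the summands with $j\ge1$, these split off the
simple complex. This gives the first line. The remaining isomorphism
comes from the quasi-isomorphisms
\begin{displaymath}
\Sigma^{-1}\bZ^p_s(X,*)\longrightarrow\Sigma^{-1}\bZ^p_{cs}(X,*)_0
\longleftarrow Z^p_c(X,*)_0
\end{displaymath}
of Theorem \ref{homology}, which are also compatible with $\mP$.
\end{proof}

The extra summands vanish if $n\le1$ or $p\le1$. For $p=n=2$ and $X$
connected, they amount to one copy of $\Z$. Combining Theorem
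\ref{arith} with \cite[\S4 and \S5]{BF}, we obtain the following.

\begin{cor}
The groups $\widehat{CH}{}^p_\Sigma(X,n)$ are contravariant for all
morphisms of arithmetic varieties over a field. Their direct sum over
$p$ and $n$ carries an associative product, which is graded
commutative with respect to $n$.\hfill$\square$
\end{cor}

\end{document}
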